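\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{{}^2E}
\newcommand{\ci}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\CK}{\omega_1^{\rm CK}}
\newcommand{\Ca}{\mathsf C}
\newcommand{\Sep}{\mathsf{Sep}}
\newcommand{\Low}{\mathsf{Low}}
\newcommand{\case}{\mathsf{case}}
\newcommand{\dep}{\mathrm{dp}}
\newcommand{\sq}[1]{\langle #1\rangle}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\lt}[3]{\mathsf{let}\ #1=\langle #2\rangle\ \mathsf{in}\ #3}

\begin{document}

\title{The Suslin--Kleene Theorem at All Finite Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

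\begin{abstract}
The Suslin--Kleene theorem identifies the $\Delta^1_1$ sets of reals with the sets computable in the quantifier $\E$. Its analogues for the Suslin functional and for ${}^3E$ are false. We show that the theorem for $\E$ itself extends to every finite type. Let $A(x,y)$ and $B(x,z)$ be total predicates, Kleene computable in $\E$, where $x$, $y$ and $z$ have arbitrary finite types. If $\exists y\,A$ and $\exists z\,B$ define disjoint sets, then these sets are separated by a total predicate computable in $\E$. Hence a functional is computable in $\E$ as soon as its values can be verified in $\E$ with the help of a witness, of whatever type.

At type 3 we obtain a description that mentions no algorithms: a total functional is computable in $\E$ exactly when it is countably based with a $\Sigma^1_1$ base. It follows that a total functional of type 3 computed uniformly from $\E$ and every realiser of the Heine--Borel theorem is computable in $\E$ alone. We also remove the continuum hypothesis from Normann's theorem that total countably based functionals are hyper-sequential.
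\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and history}
The hyperarithmetical sets have two descriptions. They are the sets computable from the quantifier $\E$ by Kleene's schemes S1--S9, and they are the $\Delta^1_1$ sets \cite{Kl55,Kl59}. The first description is about algorithms. The second says only that membership and non-membership both have witnesses that are easy to check. The Suslin--Kleene theorem gives the agreement in the stronger form of separation: two disjoint $\Sigma^1_1$ sets of reals are separated by a set computable in $\E$.
\smallskip

Kleene's schemes accept arguments of all finite types, so it was natural to look for the same agreement higher up. The answers were negative. Not every $\Delta^1_2$ set of integers is computable in the Suslin functional (see \cite[Chapter VI]{Hin}), and Moschovakis \cite{Mos} showed that not every $\Delta^2_1$ set is computable in ${}^3E$. These results strengthen the oracle. One may also keep the oracle $\E$ and raise the types of the arguments and of the witnesses.
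\smallskip

This is the setting in which Normann and Sanders study classical analysis. For example, a finite subcovering of an uncountable covering of Cantor space is easy to recognise, but cannot be computed in $\E$ \cite{NS1,NS2}. It can be computed from the type 3 functional $\ci$ of non-monotone induction. In his study of $\ci$, Normann \cite{N} points out that no Church--Turing thesis singles out Kleene's model, and he analyses computations of type 3 as transfinite query procedures, called \emph{hyper-sequential}. He proves that a functional of type 3 is computable in $\E$ exactly when it is given by a $\Delta^1_1$ procedure \cite[Theorem 5.1]{N}. This is the closest earlier result known to us. Its hypothesis supplies an order of evaluation.
\smallskip

We prove that no order of evaluation has to be supplied, at type 3 or at any other type. Relative to $\E$, whatever is unique and can be recognised can be computed. In particular, the class of total functionals computable in $\E$ does not grow if an algorithm may first guess an object of any finite type and then submit it to a total test. We do not know of an earlier proof even for arguments of type 2 and witnesses of type 1. Most of the difficulty, however, begins with arguments of type 3. A query to such an argument is itself a functional, whose values depend on uncountably many further queries, and two quite different queries may turn out to be equal.
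\smallskip

Several ingredients are borrowed. Infinite terms come from Tait \cite{Tait}, and were related to Kleene computability by Feferman and by Schwichtenberg and Wainer \cite{Fef,SW}. Realising a countable term model in the full type structure is in the spirit of Friedman \cite{Fri}. Our forcing is a form of Gandy--Harrington forcing, and the principle that independent models share only definable objects goes back to Gandy, Kreisel and Tait \cite{GKT}. One of our two induction statements resembles Louveau's theorem \cite{Lou}. Finally, the results at type 3 have a finite ancestor, the bound on decision tree depth in terms of certificate size \cite{BI,Tar}.

\subsection{Overview and results}
In Section \ref{sec.terms} we show that the total functionals computable in $\E$ are those defined by hyperarithmetical well-founded terms, and we derive a compactness theorem for such terms.
\smallskip

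Section \ref{sec.amalgam} contains the main construction, which merges two generic evaluations of terms into one assignment in the full type structure. In Section \ref{sec.sep} we use it to prove the main result, Theorem \ref{thm.main}:
\begin{quote}
\emph{At every finite type, disjoint projections of total predicates computable in $\E$ are separated by a total predicate computable in $\E$.}
\end{quote}
Corollary \ref{cor.unique} is the resulting statement about unique existence.
\smallskip

Section \ref{sec.three} gives the applications to countably based functionals and to realisers of the Heine--Borel theorem. In Section \ref{sec.rel} we see that the oracle $\E$ can neither be dropped nor be replaced by the usual stronger ones. Section \ref{sec.sum} lists some open problems.

\section{Terms and computability}\label{sec.terms}

\subsection{Conventions}
We work in ZFC, with the full type structure over $\N$. For Kleene computability we refer to \cite[Chapter 5]{LN}. The functional $\E$ has value 0 on the constant zero function and value 1 elsewhere. A functional $\Phi$ with integer values is \emph{computable in} $\E$ if $\Phi(\vec x)=\{e\}(\E,\vec x)$ for some index $e$. A functional with values of type $k+1$ is so if $(\vec x,u)\mapsto\Phi(\vec x)(u)$ is. Every finite type is a computable retract of a pure type, so we consider pure types only.
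\smallskip

Let $\A$ be the admissible set $L_{\CK}$, and let \emph{$\Sigma$} mean $\Sigma_1$-definable over $\A$, with parameters. Every element of $\A$ is countable in $\A$ and has a hyperarithmetical code. We will use \emph{$\Sigma$-choice}: if $P$ is $\Sigma$ and $\forall n\,\exists a\,P(n,a)$, then some sequence $\sq{a_n}\in\A$ satisfies $P(n,a_n)$ for all $n$. See \cite{Bar,Sacks}. ``Almost all'' means all but finitely many.

\subsection{Infinite terms}
Fix a recursive supply of variables, infinitely many of each pure type. Bound variables are renamed when necessary.

\begin{definition}
The \emph{terms}, their integer values and their \emph{depths} are generated as follows. Every term, and every sequence $\sq{t_n}_{n\in\N}$ of terms, is required to belong to $\A$ and to have only finitely many free variables altogether.
\begin{itemize}
\item[T1] A numeral, a variable of type 0, and $u(n)$ for a variable $u$ of type 1 and a numeral $n$, are terms of depth 0.
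\item[T2] $\case(s,\sq{t_n})$ has the value of $t_m$, where $m$ is the value of $s$. The value of $\mu\sq{t_n}$ is the least $n$ with $t_n\neq0$, and is 0 if there is none.
\item[T3] $\lt{r}{t_n}{s}$, where $r$ has type 1 and is bound in $s$, has the value that $s$ takes when $r$ is the sequence of values of the $t_n$.
\item[T4] $v(\lambda w.s)$, where $v$ and $w$ are variables of types $k+2$ and $k$, has its usual meaning.
\end{itemize}
In T2 and T3 the depth is the supremum of the depths of the immediate subterms. In T4 it is $\dep(s)+1$.
\end{definition}

Depths are ordinals below $\CK$. The \emph{height} of a term is the rank of its tree of subterms. Clause T3 can be eliminated by substituting $t_n$ for $r(n)$. It is present so that using the answers to earlier queries does not increase the depth.

An expression $G=\lambda w.s$ is an \emph{abstract}. Its depth is $\dep(s)$, and $G(u)$ denotes $s[u/w]$. We also read a term as a \emph{formula}, true when its value is not 0. Using T2 we can form equations, negations, and conjunctions and disjunctions of sequences, without going beyond the supremum of the depths involved. For instance, $\bigvee_n t_n$ is $\case(\mu\sq{t_n},\sq{t_n})$. We write $r=\sq{t_n}$ for $\bigwedge_n r(n)=t_n$.

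\subsection{The total computable functionals}

\begin{lemma}\label{lem.bound}
If $\{e\}(\E,\vec x)$ terminates for all $\vec x$ of given types, then the ranks of these computations are bounded below $\CK$.
\end{lemma}

\begin{proof}
A \emph{configuration} is an expression $\{d\}(\vec a)$ where each $a_i$ is a numeral, a variable of positive type, or the symbol $\E$. Let $W_0$ be the set of numerals and, for $k>0$, let $W_k$ be the set of variables of type $k$. A \emph{presentation} $\rho$ gives an element of $\N^\N$ for each variable of type 1, and for each variable $v$ of type $k+2$ a map $\rho_v:\N^{W_k}\to\N$ that vanishes outside a countable set. Presentations are coded by reals.

A \emph{$\rho$-tree} is a tree of configurations with values, with root of the form $\{e\}(\E,\vec a)$, that is locally correct according to the schemes, with one change. A node that applies $v$ to $\lambda w.\{d\}(w,\ldots)$ has only the children $\{d\}(u,\ldots)$ for $u\in W_k$, and its value is $\rho_v$ applied to the family of their values. We do not require well-foundedness. So the set of all $\rho$-trees, for all $\rho$, is $\Sigma^1_1$.

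A presentation assigns functionals to the variables, by recursion on types: $[v](F)=\rho_v(\sq{F([u])}_{u\in W_k})$. The true computation on these functionals terminates, and pruning it to the branches indexed by the $W_k$ gives a well-founded $\rho$-tree. By induction on its rank, it is the only $\rho$-tree with its root configuration. So all $\rho$-trees are well-founded. By $\Sigma^1_1$-boundedness their ranks are less than some $\alpha<\CK$.

Now let $\vec x$ be given. Meeting countably many requirements, extend $\vec x$ to an assignment to all variables such that the terminating configurations of scheme S8 satisfy:
\begin{itemize}
\item[-] if two of them query different functionals of type $k+1$, these differ at $[u]$ for some $u\in W_k$;
\item[-] if $\eta\le\alpha$ and one of them has an immediate subcomputation of rank $\ge\eta$, then it has one at $[u]$ for some $u\in W_k$.
\end{itemize}
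By the first requirement, the pruned computation is a $\rho$-tree for some $\rho$. By the second, and induction on $\eta\le\alpha$, a node of true rank $\ge\eta$ still has rank $\ge\eta$ after pruning. Hence the true rank is less than $\alpha$.
\end{proof}

\begin{theorem}\label{thm.terms}
A total functional with integer values is computable in $\E$ if and only if it is defined by a term.
\end{theorem}

\begin{proof}
Given a term, eliminate T3. The result has a hyperarithmetical code, which is computable in $\E$. By the recursion theorem we can evaluate it from this code, using S4 and S9 for $\case$, $\E$ for $\mu$, and S8 for T4. The evaluation terminates because the term is well-founded.

Conversely, we define terms $c_\eta$ for all configurations $c$, by $\Sigma$-recursion on $\eta<\CK$. Let $c_0$ be 0. Let $c_{\eta+1}$ carry out the scheme of $c$, with $c'_\eta$ in place of each immediate subcomputation $c'$. Here an intermediate integer value is passed on by $\case$, an application of $\E$ is a disjunction, and an application of a variable of type $\geq 2$ is T4. For a limit $\eta$, take the first increasing cofinal sequence $\sq{\eta_n}$ in $\A$, and let $c_\eta$ be a term giving the eventual value of $\sq{c_{\eta_n}}$ whenever there is one.

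By induction, $c_\eta$ has the value of $c$ under every assignment for which $c$ terminates with rank less than $\eta$. Now apply Lemma \ref{lem.bound}, and use $\case$ for the integer arguments.
\end{proof}

\subsection{Tables and compactness}

\begin{definition}\label{def.table}
Let $V$ contain infinitely many variables of each type, and let $\beta\le\CK$. A \emph{table} on $(V,\beta)$ is a map $p$ into $\N$, defined on the terms of depth $\le\beta$ with free variables in $V$, such that:
\begin{itemize}
\item[a)] $p$ respects numerals, $\case$ and $\mu$.
\item[b)] For each sequence $\sq{t_n}$ of such terms there is $r'\in V$ with $p(r'(n))=p(t_n)$ for all $n$. For every such $r'$ we have $p(\lt{r}{t_n}{s})=p(s[r'/r])$.
\item[c)] If $p(G(u))=p(H(u))$ for almost all $u\in V$ of the appropriate type, then $p(v(G))=p(v(H))$.
\end{itemize}
An \emph{entry} of $p$ is an abstract of depth $<\beta$ with free variables in $V$. A family of integers $f(u)$ \emph{fits} an abstract $G$ in $p$ if $f(u)=p(G(u))$ for almost all $u\in V$ of the appropriate type.

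Suppose that the variables $u$ of type $k$ have been given values $[u]$. A functional $F$ of type $k+1$ \emph{fits} $G$ if the family $F([u])$ does. For $v\in V$ of type $k+2$ we put $p_v(F)=p(v(G))$ if $F$ fits an entry $G$, and $p_v(F)=0$ if it fits none. By c), this is well defined.
\end{definition}

A \emph{theory} is a $\Sigma$ set of formulas with finitely many free variables altogether. Satisfiability and $\models$ refer to assignments in the full type structure. For abstracts, $\Gamma\models G=H$ means that $\Gamma\models G(u)=H(u)$ for a new variable $u$.

\begin{lemma}[Compactness]\label{lem.compact}
Let $\Gamma$ and $\Theta$ be theories.
\begin{itemize}
\item[a)] The set of consequences of $\Gamma$ is $\Sigma$.
\item[b)] If $\Gamma\cup\Theta\models\varphi$, then $\chi\wedge\theta\models\varphi$ for a conjunction $\chi$ of members of $\Gamma$ and a conjunction $\theta$ of members of $\Theta$.
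\end{itemize}
\end{lemma}

\begin{proof}
Consider tables on all variables, with $\beta=\CK$. We claim that a set of formulas with finitely many free variables is satisfiable exactly when it is true in such a table.

Given $p$, assign to the variables of types 0 and 1 the values recorded in $p$, and put $[v]=p_v$ by recursion on types. By induction on height, each term $t$ has value $p(t)$. In case T4, the induction hypothesis says that the value of $G$ fits $G$.

Conversely, an assignment to finitely many variables extends to one in which every sequence of terms has its values named by a variable, and any two abstracts with different values differ at infinitely many variables. There are only countably many requirements to meet. The values of the terms then form a table.

With a propositional letter for each statement $p(t)=n$, being a table is expressed by a $\Sigma$ set of infinitary sentences in $\A$. So a) and b) follow from the Barwise completeness and compactness theorems \cite[Section III.5]{Bar}: the consequences of a $\Sigma$ set of such sentences form a $\Sigma$ set, and each of them follows from a subset that belongs to $\A$. In b), this subset is split between $\Gamma$ and $\Theta$ by $\Sigma$-choice.
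\end{proof}

\section{Amalgamating generic tables}\label{sec.amalgam}

\subsection{Motivation}
Suppose that no formula in their common variables separates $A$ from $B$. We will construct a table $p$ for $A$ and a table $q$ for $B$, and merge them. The danger is that $p$ prescribes one value for $v(G)$ and $q$ another for $v(H)$, while $G$ and $H$ come to denote the same functional. We will see that generically $G$ can only be confused with $H$ when it equals an abstract in the common variables, on which the tables agree. That equality must survive the merging, so it must follow from facts of lower depth than $v(G)$. This is the reason for proving the following two statements together.

\begin{definition}
Let $\gamma\le\beta<\CK$.
\begin{itemize}
\item[a)] $\Sep(\gamma,\beta)$ is the statement: if $A$ has depth $\le\gamma$, $B$ has depth $\le\beta$, and $A\wedge B$ is unsatisfiable, then $A\models C$ and $B\models\neg C$ for some $C$ of depth $\le\gamma$ whose free variables are common to $A$ and $B$.
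\item[b)] $\Low(\beta)$ is the following statement. Let $X$ be a finite set of variables, $\chi$ a formula of depth $\le\beta$, $G$ an abstract of depth $\eta<\beta$, and $K$ an abstract of depth $\le\beta$ with free variables in $X$. If $\chi\models G=K$, then
\[\chi\models G=\lambda w.\,\lt{r}{t_n}{s}\]
for some $t_n$ of depth $\le\beta$ with free variables in $X$, and some $s$ of depth $\le\eta$ with free variables in $X\cup\{r,w\}$.
\end{itemize}
\end{definition}

For the rest of this section we fix $\gamma\le\beta<\CK$, put $D=\{\varepsilon\le\gamma:\varepsilon<\beta\}$, and assume
\begin{equation}\tag{H}
\Sep(\varepsilon,\gamma)\text{ and }\Low(\varepsilon)\text{ hold for all }\varepsilon\in D.
\end{equation}
Every $\varepsilon<\gamma$ belongs to $D$. We also fix disjoint recursive sets $X$, $Y$, $Z$ of variables, where $X$ is finite and $Y$ and $Z$ contain infinitely many variables of each type. \emph{Left} terms have depth $\le\gamma$ and free variables in $X\cup Y$. \emph{Right} terms have depth $\le\beta$ and free variables in $X\cup Z$. The same words apply to abstracts and theories. Let $\LL_0$ be the set of terms of depth $\le\gamma$ with free variables in $X$.

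\subsection{Local languages}

\begin{definition}
A \emph{local language} is a triple $(\LL,U,\delta)$, where $U$ is finite, $X\subseteq U\subseteq X\cup Y$, $\delta\le\gamma$, and $\LL\supseteq\LL_0$ is a $\Sigma$ set of left terms with free variables in $U$. We require that $\LL$ is closed under equivalence among such terms, and that it contains $\lt{r}{t_n}{s}$ whenever all $t_n$ are in $\LL$ and $s$ has depth $\le\delta$ and free variables in $U\cup\{r\}$.

For $\varepsilon\le\delta$, an \emph{$(\LL,\varepsilon)$-abstract} is one of the form
\begin{equation}\label{eq.H}
H=\lambda w.\,\lt{r}{t_n}{s},
\end{equation}
where all $t_n$ are in $\LL$, and $s$ has depth $\le\varepsilon$ and free variables in $U\cup\{r,w\}$. For $u\in Y\setminus U$, let $\LL[u,\varepsilon]$ be the set of left terms with free variables in $U\cup\{u\}$ that are equivalent to $H(u)$ for such an $H$.
\end{definition}

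The basic example is $(\LL_0,X,\gamma)$. Every local language is closed under the operations T2, since these can be applied to the terms $r(n)$.

The triple $(\LL[u,\varepsilon],U\cup\{u\},\varepsilon)$ is again a local language, and it contains $\LL$. It is $\Sigma$ by Lemma \ref{lem.compact}. For the closure property, use $\Sigma$-choice to write each member of a given sequence in the form $H(u)$, and merge all the sequences $\sq{t_n}$ that occur into one. This one is bound by an outer $\mathsf{let}$. What remains inside is built by T3 from terms of depth $\le\varepsilon$, and so has depth $\le\varepsilon$.

\begin{lemma}\label{lem.lower}
Let $(\LL,U,\delta)$ be a local language, with $\varepsilon\le\delta$ and $\varepsilon\in D$. Let $G$ be a left abstract of depth $\eta\le\varepsilon$, let $H$ be an $(\LL,\varepsilon)$-abstract as in \eqref{eq.H}, and let $\Gamma$ be a left theory with $\Gamma\models G=H$.
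\begin{itemize}
\item[a)] Regard $r$ as a new free variable. There is a formula $\chi$ of depth $\le\varepsilon$, with free variables among those of $G$ and $\lambda w.s$, such that $\Gamma\cup\{r=\sq{t_n}\}\models\chi$ and $\chi\models G=\lambda w.s$.
\item[b)] $\Gamma\models G=H'$ for some $(\LL,\eta)$-abstract $H'$.
\end{itemize}
\end{lemma}

\begin{proof}
a) By compactness, $\chi_0\models G=H$ for a conjunction $\chi_0$ of members of $\Gamma$. Let $u$ be new. Apply $\Sep(\varepsilon,\gamma)$ to $G(u)\neq s[u/w]$ and $\chi_0\wedge r=\sq{t_n}$. The separating formula does not contain $u$. Let $\chi$ be its negation.

b) We may assume that $\eta<\varepsilon$. Apply $\Low(\varepsilon)$ to $\chi$, $G$ and $\lambda w.s$, with $U\cup\{r\}$ as the finite set. We get
\[\chi\models G=\lambda w.\,\lt{r'}{t'_m}{s'},\]
where the $t'_m$ have depth $\le\varepsilon$ and free variables in $U\cup\{r\}$, and $s'$ has depth $\le\eta$. The terms $t''_m=(\lt{r}{t_n}{t'_m})$ are in $\LL$. Merging $\sq{t_n}$ and $\sq{t''_m}$ into one sequence, from which $r$ and $r'$ are read off, gives $H'$.
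\end{proof}

\subsection{Conditions}
For a theory $\Gamma$ and a local language $\LL$, let $\Gamma|\LL$ be the theory consisting of the consequences of $\Gamma$ in $\LL$. If $\Theta\subseteq\LL$ is a theory, then
\begin{equation}\label{eq.rob}
(\Gamma\cup\Theta)|\LL=\bigl((\Gamma|\LL)\cup\Theta\bigr)|\LL .
\end{equation}
Indeed, if $\Gamma\cup\Theta\models\varphi\in\LL$, then by compactness $\Gamma|\LL$ contains $\theta\to\varphi$ for a conjunction $\theta$ of members of $\Theta$. Note also that $\Gamma$ is satisfiable exactly when $0\notin\Gamma|\LL_0$.

\begin{definition}
A \emph{condition} is a pair $c=(\Gamma,\Delta)$ of a satisfiable left theory and a satisfiable right theory with $\Gamma|\LL_0=\Delta|\LL_0$. We put $(\Gamma',\Delta')\le(\Gamma,\Delta)$ if $\Gamma'\models\Gamma$ and $\Delta'\models\Delta$. For a local language $\LL$, let $c|\LL$ be the condition $(\Gamma|\LL,\Delta)$.
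\end{definition}

\begin{lemma}\label{lem.cond}
Let $c=(\Gamma,\Delta)$ be a condition.
\begin{itemize}
\item[a)] If $\Gamma'\models\Gamma$ is a satisfiable left theory, then $(\Gamma',\Delta\cup(\Gamma'|\LL_0))$ is a condition. The same holds with the two sides exchanged.
\item[b)] If $d\le c|\LL$, then $c$ and $d|\LL$ have a common extension.
\end{itemize}
\end{lemma}

\begin{proof}
Both parts follow from \eqref{eq.rob}. In a), the second theory has the same consequences in $\LL_0$ as $\Gamma'$. In b), let $d=(\Gamma',\Delta')$. Then $\Gamma\cup(\Gamma'|\LL)$ has the same consequences in $\LL$ as $\Gamma'$, so it forms a condition together with $\Delta'$.
\end{proof}

There are countably many conditions. \emph{Generic} will mean generic over a fixed countable transitive model of enough set theory that contains this forcing. For a generic filter, let $p(t)=n$ if $\Gamma\models t=n$ for some $(\Gamma,\Delta)$ in the filter. Define $q$ on right terms in the same way.

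\begin{lemma}
$p$ is a table on $(X\cup Y,\gamma)$, $q$ is a table on $(X\cup Z,\beta)$, and they agree on $\LL_0$.
\end{lemma}

\begin{proof}
We consider $p$, and use Lemma \ref{lem.cond} a). A satisfiable $\Gamma$ stays satisfiable when we add $t=n$ for a suitable $n$, or $r'=\sq{t_n}$ for a new $r'$. If $\Gamma\models v(G)\neq v(H)$, it stays satisfiable when we add $G(u)\neq H(u)$ for a new $u$. By density, $p$ is total and satisfies c) and the first part of b) in Definition \ref{def.table}.

Clause a) holds because a theory that decides the value of a term of T2, and the values of finitely many of its subterms, entails all that the clause requires. For the second part of b), the formula $r'=\sq{t_n}$ is true in $p$ by a). So it follows from a theory in the filter, and that theory entails the required equation. Agreement on $\LL_0$ is part of the definition of a condition.
\end{proof}

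We need some notation. Let $H$ be an $(\LL,\zeta)$-abstract as in \eqref{eq.H}, with $\zeta<\delta$. Choose $r'$ with $p(r'(n))=p(t_n)$ for all $n$, and put $H^p=\lambda w.s[r'/r]$. This is an entry of $p$ of depth $\le\zeta$, and $p(H^p(u))=p(H(u))$ for all $u$. For $v\in U$ of the appropriate type, put $v\cdot H=(\lt{r}{t_n}{v(\lambda w.s)})$. Then
\begin{equation}\label{eq.dot}
v\cdot H\in\LL\qquad\text{and}\qquad p(v(H^p))=p(v\cdot H).
\end{equation}
When $\LL=\LL_0$ we define $H^q$ likewise, and $q(v(H^q))=q(v\cdot H)=p(v\cdot H)$.

\subsection{Local events}
An \emph{event} is a Borel property of $(p,q)$ coded in the fixed model. Countable unions and intersections of events are taken over families in that model. All assertions about $p$ and $q$ refer to generic filters.

\begin{definition}
An event $E$ is \emph{$\LL$-local} if $c\Vdash E$ implies $c|\LL\Vdash E$. An integer $f$ depending on $(p,q)$ is $\LL$-local if all the events $f=n$ are.
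\end{definition}

\begin{lemma}\label{lem.local}
The $\LL$-local events are closed under complements and countable unions and intersections, and remain local when $\LL$ is enlarged. The integers $p(t)$ for $t\in\LL$, and $q(t)$ for all right terms $t$, are $\LL$-local.
\end{lemma}

\begin{proof}
Intersections and enlargement are immediate. Let $E$ be local and let $c\Vdash\neg E$. If some $d\le c|\LL$ forced $E$, then so would $d|\LL$, contradicting Lemma \ref{lem.cond} b). So $\neg E$ is local. Finally, by Lemma \ref{lem.cond} a), $(\Gamma,\Delta)$ forces $p(t)=n$ exactly when $\Gamma\models t=n$, and similarly for $q$.
\end{proof}

\begin{lemma}\label{lem.beth}
Let $g$ be a left term and $f$ an $\LL$-local integer. If $(\Gamma,\Delta)\Vdash p(g)=f$, then $\Gamma\models g=h$ for some $h\in\LL$.
\end{lemma}

\begin{proof}
Let $\Theta_n=(\Gamma\cup\{g=n\})|\LL$. If $\Theta_n$ is satisfiable, then $(\Gamma\cup\{g=n\},\Delta\cup(\Theta_n|\LL_0))$ is a condition forcing $f=n$. By locality, $(\Theta_n,\Delta\cup(\Theta_n|\LL_0))$ forces this too. If $\Theta_n\cup\Theta_m$ were satisfiable for some $m\neq n$, then Lemma \ref{lem.cond} a), applied to $(\Gamma|\LL,\Delta)$, would give a condition forcing both $f=n$ and $f=m$.

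So, by compactness and $\Sigma$-choice, there is a family $\sq{\theta_{nm}}_{n\neq m}$ in $\A$ of formulas of $\LL$ such that, under $\Gamma$, $g=n$ implies $\theta_{nm}$ and $g=m$ implies $\neg\theta_{nm}$. Let $h=\mu\sq{\bigwedge_{m\neq n}\theta_{nm}}_n$.
\end{proof}

Finite type-preserving permutations $\pi$ of $Y$ act on terms, conditions and events, and $c\Vdash E$ if and only if $\pi c\Vdash\pi E$. Let $U$ be finite, and let $u$ range over the variables of one type in $Y\setminus U$. A family of events $E(u)$ is \emph{$U$-symmetric} if $\pi E(u)=E(\pi u)$ whenever $\pi$ fixes $U$ pointwise. We use the same word for families of integers.

\begin{lemma}\label{lem.sym}
Let $E(u)$ be a $U$-symmetric family of events.
\begin{itemize}
\item[a)] If $E(u)$ holds for one $u$, then it holds for infinitely many.
\item[b)] Let $(\LL,U,\delta)$ be a local language, with $\varepsilon\le\delta$ and $\varepsilon\in D$. If each $E(u)$ is $\LL[u,\varepsilon]$-local, then $\exists u\,E(u)$ is $\LL$-local.
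\end{itemize}
\end{lemma}

\begin{proof}
a) Let $(\Gamma,\Delta)\Vdash E(u)$, and let $\pi$ exchange $u$ with a new variable $u'$. The theory $\Gamma\cup\pi\Gamma$ has the same consequences in $\LL_0$ as $\Gamma$, because $u'$ can be given the value of $u$. So $(\Gamma\cup\pi\Gamma,\Delta)$ is a condition, and it forces $E(u')$. The claim follows by density.

b) We show that the complement is local. Suppose that $c\Vdash\forall u\,\neg E(u)$, while some $d\le c|\LL$ forces $E(u)$. By Lemma \ref{lem.cond} b), let $(\Gamma,\Delta)$ extend $c$ and $d|\LL$. A permutation fixing $U$ does not change $d|\LL$. After applying one to $d$, we may therefore assume that $u$ does not occur in $\Gamma$.

Let $\Theta$ be the left theory of $d|\LL[u,\varepsilon]$, a condition that forces $E(u)$. It suffices to show that $(\Gamma\cup\Theta)|\LL_0=\Gamma|\LL_0$. For then $(\Gamma\cup\Theta,\Delta)$ is a condition that extends $c$ and forces $E(u)$, which is a contradiction.

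So let $\Gamma\cup\Theta\models\varphi\in\LL_0$. By compactness, $\chi\wedge\theta\models\varphi$ for conjunctions $\chi$ from $\Gamma$ and $\theta$ from $\Theta$. Up to equivalence, $\theta$ is $\lt{r}{t_n}{s}$, where $r$ is new, the $t_n$ are in $\LL$, and $s$ has depth $\le\varepsilon$ and free variables in $U\cup\{r,u\}$. The formulas
\[s\qquad\text{and}\qquad\chi\wedge\neg\varphi\wedge r=\sq{t_n}\]
are jointly unsatisfiable, and their common variables lie in $U\cup\{r\}$. Let $\psi$ separate them, by $\Sep(\varepsilon,\gamma)$, and put $\psi'=(\lt{r}{t_n}{\psi})$. Then $\psi'\in\LL$, $\theta\models\psi'$, and $\chi\wedge\psi'\models\varphi$. Since $(\Gamma,\Delta)\le d|\LL$, we have $\Gamma\models\psi'$. Hence $\Gamma\models\varphi$.
\end{proof}

\begin{lemma}\label{lem.fit}
Let $(\LL,U,\delta)$ be a local language, with $\varepsilon\le\delta$ and $\varepsilon\in D$. Let $f(u)$ be a $U$-symmetric family of integers such that each $f(u)$ is $\LL[u,\varepsilon]$-local.
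\begin{itemize}
\item[a)] For each $(\LL,\varepsilon)$-abstract $H$, the event that $f$ fits $H$ in $p$ is $\LL$-local.
\item[b)] If $f$ fits a left abstract $G$ of depth $\eta$ in $p$, then $\Gamma\models G=H$ for some $(\Gamma,\Delta)$ in the generic filter and some $(\LL,\min\{\eta,\varepsilon\})$-abstract $H$. In particular, $f$ fits $H$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Apply both parts of Lemma \ref{lem.sym} to the events $f(u)\neq p(H(u))$.

b) By Lemma \ref{lem.sym} a), $f(u)=p(G(u))$ for every $u$ that is neither in $U$ nor free in $G$. Some $(\Gamma,\Delta)$ in the filter forces this. Take such a $u$ that does not occur in $\Gamma$. Lemma \ref{lem.beth}, for $\LL[u,\varepsilon]$, gives an $(\LL,\varepsilon)$-abstract $H$ with $\Gamma\models G(u)=H(u)$, that is, $\Gamma\models G=H$. If $\eta<\varepsilon$, apply Lemma \ref{lem.lower} b).
\end{proof}

\subsection{The amalgam}

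\begin{definition}
We assign a value $[v]$ to each variable in $X\cup Y\cup Z$, by recursion on types. Variables of types 0 and 1 get the values recorded in $p$ or $q$. Call a functional $F$ of type $k+1$ \emph{shared} if it fits, in $p$, some $(\LL_0,\zeta)$-abstract with $\zeta<\gamma$. For $v$ of type $k+2$ let
\[
[v](F)=\begin{cases}
p_v(F)&\text{if }v\in Y,\\
p_v(F)&\text{if }v\in X,\ F\text{ fits an entry of }p,\text{ and }F\text{ is not shared},\\
q_v(F)&\text{otherwise.}
\end{cases}
\]
This assignment is the \emph{amalgam} of $p$ and $q$. We write $\val{\cdot}$ for values under it.
\end{definition}

The value $[v](F)$ depends only on $p$, $q$ and the countably many integers $F([u])$. By induction on height, $\val t$ is therefore a Borel function of $(p,q)$. The definition commutes with permutations of $Y$.

We record one consequence of Lemma \ref{lem.fit} b).
\begin{itemize}
\item[($\ast$)] If $F$ is shared and fits an entry $G$ of $p$ of depth $\eta$, then $\Gamma\models G=H$ for some $(\Gamma,\Delta)$ in the filter and some $(\LL_0,\eta)$-abstract $H$.
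\end{itemize}
To see this, let $F$ fit the $(\LL_0,\zeta)$-abstract $H_1$, where $\zeta<\gamma$. Apply the lemma to $\LL_0$, with $\varepsilon=\zeta$ and $f(u)=p(H_1(u))$.

The next lemma concerns terms that mix variables from $Y$ and $Z$. Their values are recorded in neither table.

\begin{lemma}\label{lem.mixed}
Let $(\LL,U,\delta)$ be a local language, and let $t$ be a term with $\dep(t)\le\beta$ and $\min\{\dep(t),\gamma\}\le\delta$. Assume that each free variable of $t$ is in $U\cup Z$, or is an extra variable of type $1$ interpreted by a sequence of $\LL$-local integers that is invariant under the permutations fixing $U$. Then $\val t$ is $\LL$-local.
\end{lemma}

\begin{proof}
We use induction on the height of $t$, for all local languages and interpretations at once. Cases T1 and T2 follow from Lemma \ref{lem.local}. In case T3, the values $\val{t_n}$ are local and invariant, so they may interpret an extra variable in the body.

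Let $t=v(\lambda w.s)$ and $F=\val{\lambda w.s}$. Put $\varepsilon=\min\{\dep(s),\gamma\}$. Then $\varepsilon\in D$ and $\varepsilon\le\delta$. For $u\in Z$, the integer $F([u])=\val{s[u/w]}$ is $\LL$-local by the induction hypothesis. For $v\in X\cup Z$, it follows from Lemma \ref{lem.local} that $q_v(F)$ is $\LL$-local. This settles the case $v\in Z$, so let $v\in U$.

For $u\in Y\setminus U$, the integer $F([u])$ is $\LL[u,\varepsilon]$-local by the induction hypothesis, and this family is $U$-symmetric. So Lemma \ref{lem.fit} applies to it. Call $\zeta$ \emph{small} if $\zeta\le\varepsilon$ and $\zeta<\delta$. We claim:
\begin{itemize}
\item[i)] $F$ fits an entry of $p$ if and only if it fits an $(\LL,\zeta)$-abstract $H$ with $\zeta$ small, and then $p_v(F)=p(v\cdot H)$.
\item[ii)] $F$ is shared if and only if it fits an $(\LL_0,\zeta)$-abstract with $\zeta$ small.
\end{itemize}

If $F$ fits such an $H$, then it fits the entry $H^p$, and \eqref{eq.dot} gives the value. Conversely, if $F$ fits an entry of depth $\eta<\gamma$, then Lemma \ref{lem.fit} b) gives $H$ with $\zeta=\min\{\eta,\varepsilon\}$. This $\zeta$ is small: either $\delta=\gamma$ and $\eta<\delta$, or $\delta<\gamma$ and $\varepsilon<\dep(t)\le\delta$. This proves i).

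If $F$ is shared, then it fits an entry of $p$. By i) it fits an entry $H^p$ of small depth, and ($\ast$) gives the abstract required in ii). The converse in ii) holds because small ordinals are below $\gamma$.

By i), ii), Lemma \ref{lem.fit} a) and Lemma \ref{lem.local}, the events that $F$ fits an entry of $p$ and that $F$ is shared are $\LL$-local, and so is the integer $p_v(F)$. Hence $[v](F)$ is $\LL$-local.
\end{proof}

\begin{theorem}\label{thm.amalgam}
Assume \textup{(H)}. Then $\val t=q(t)$ for every right term $t$, and $\val t=p(t)$ for every left term $t$.
\end{theorem}

\begin{proof}
In both inductions below, cases T1--T3 follow from Definition \ref{def.table}, so we consider $t=v(G)$ only. Let $F=\val G$.
\smallskip

\emph{Right terms}, by induction on height. By the induction hypothesis $F$ fits $G$ in $q$, so $q_v(F)=q(t)$. It remains to see that if $F$ fits an entry of $p$, then $F$ is shared. Let $\varepsilon=\min\{\dep(G),\gamma\}\in D$. The family $\val{G(u)}$, for $u\in Y$, is $X$-symmetric, and $\val{G(u)}$ is $\LL_0[u,\varepsilon]$-local by Lemma \ref{lem.mixed}. If it fits an entry of depth $\eta<\gamma$, then by Lemma \ref{lem.fit} b) it fits an $(\LL_0,\min\{\eta,\varepsilon\})$-abstract. So $F$ is shared.
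\smallskip

\emph{Left terms}, by induction on depth, with a subsidiary induction on height. By the induction hypothesis $F$ fits $G$ in $p$, so $p_v(F)=p(t)$. The remaining case is that $v\in X$ and $F$ is shared. Let $\eta=\dep(G)$. By ($\ast$), a left theory in the filter entails $G=H$ for an $(\LL_0,\eta)$-abstract $H$.

Take $\chi$ from Lemma \ref{lem.lower} a), with $\varepsilon=\eta$, and let $r'$ be the variable used in forming $H^p$. Then $\chi[r'/r]$ is a left formula that is true in $p$ and entails $G=H^p$. Its depth is at most $\eta<\dep(t)$. By the induction hypothesis it is true in the amalgam, and so $F=\val{H^p}$.

Since $p$ and $q$ agree on $\LL_0$, the variables used in forming $H^p$ and $H^q$ have the same value. So $F=\val{H^q}$. Now $v(H^q)$ is a right term, and the first part of the proof and \eqref{eq.dot} give
\[\val t=\val{v(H^q)}=q(v(H^q))=p(v\cdot H)=p(v(H^p))=p(t).\qedhere\]
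\end{proof}

\section{The separation theorem}\label{sec.sep}

\begin{lemma}\label{lem.step}
Assume \textup{(H)} for $\gamma\le\beta$. Then $\Sep(\gamma,\beta)$ holds. If $\gamma=\beta$, then $\Low(\beta)$ holds as well.
\end{lemma}

\begin{proof}
Let $A$ and $B$ be as in $\Sep(\gamma,\beta)$. Let $X$ be the set of their common variables, and put their other variables in $Y$ and $Z$ respectively. Let
\[\Gamma=\{A\}\cup(\{B\}|\LL_0),\qquad\Delta=\{B\}\cup(\{A\}|\LL_0).\]
By \eqref{eq.rob}, both have the same consequences in $\LL_0$ as $(\{A\}|\LL_0)\cup(\{B\}|\LL_0)$. If this union were satisfiable, $(\Gamma,\Delta)$ would be a condition. By Theorem \ref{thm.amalgam}, the amalgam of a generic filter containing it would satisfy $A\wedge B$. So the union is unsatisfiable, and compactness gives $C\in\LL_0$ with $A\models C$ and $B\models\neg C$.
\smallskip

Now let $\gamma=\beta$, and let $X$, $\chi$, $G$, $\eta$ and $K$ be as in $\Low(\beta)$. We may assume that $\chi$ is satisfiable. Put the free variables of $\chi$ and $G$ that are not in $X$ into $Y$. Let $\chi'$ and $G'$ be copies of $\chi$ and $G$ with these variables renamed into $Z$. Then $c=(\{\chi\},\{\chi'\})$ is a condition.

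The amalgam of any generic filter containing $c$ satisfies $\chi$ and $\chi'$, so $\val G=\val K=\val{G'}$. For a new $u\in Y$, it follows that $c\Vdash p(G(u))=\val{G'(u)}$. The right hand side is $\LL_0[u,\eta]$-local by Lemma \ref{lem.mixed}. By Lemma \ref{lem.beth}, $\chi\models G(u)=H(u)$ for an $(\LL_0,\eta)$-abstract $H$. This is the conclusion of $\Low(\beta)$.
\end{proof}

\begin{theorem}\label{thm.interpolation}
$\Sep(\gamma,\beta)$ and $\Low(\beta)$ hold for all $\gamma\le\beta<\CK$.
\end{theorem}

\begin{proof}
We use induction on $\beta$. First let $\gamma<\beta$. Then (H) asks for $\Sep(\varepsilon,\gamma)$ and $\Low(\varepsilon)$ for $\varepsilon\le\gamma$. These hold by the induction hypothesis, so Lemma \ref{lem.step} gives $\Sep(\gamma,\beta)$.

Next let $\gamma=\beta$. Then (H) asks for $\Sep(\varepsilon,\beta)$ and $\Low(\varepsilon)$ for $\varepsilon<\beta$. The former has just been proved, and the latter holds by the induction hypothesis. Lemma \ref{lem.step} gives $\Sep(\beta,\beta)$ and $\Low(\beta)$.
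\end{proof}

\begin{theorem}[Separation]\label{thm.main}
Let $A(\vec x,\vec y)$ and $B(\vec x,\vec z)$ be total predicates computable in $\E$, with arguments of arbitrary finite types. Assume that no $\vec x$ satisfies both $\exists\vec y\,A(\vec x,\vec y)$ and $\exists\vec z\,B(\vec x,\vec z)$. Then there is a total predicate $C$, computable in $\E$, such that for all $\vec x$
\[\exists\vec y\,A(\vec x,\vec y)\ \Rightarrow\ C(\vec x)\qquad\text{and}\qquad\exists\vec z\,B(\vec x,\vec z)\ \Rightarrow\ \neg C(\vec x).\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm.terms}, $A$ and $B$ are defined by formulas, say of depth $\le\beta$. We take $\vec y$ and $\vec z$ to be disjoint, so $A\wedge B$ is unsatisfiable. By $\Sep(\beta,\beta)$ there is a separating formula with free variables among $\vec x$. It defines a total predicate, which is computable in $\E$ by Theorem \ref{thm.terms}.
\end{proof}

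In particular, a set of objects of finite type is computable in $\E$ exactly when both the set and its complement are projections of total predicates computable in $\E$.

\begin{corollary}[Unique existence]\label{cor.unique}
Let $R(x,y,z)$ be a total predicate computable in $\E$, with arguments of arbitrary finite types. Assume that for every $x$ there is at most one $y$ with $\exists z\,R(x,y,z)$. Then there is a total functional $\Phi$, computable in $\E$, such that $\Phi(x)=y$ whenever $\exists z\,R(x,y,z)$.
\end{corollary}

\begin{proof}
Let $y$ have type $k+1$ and let $u$ have type $k$. The sets of triples $(x,u,n)$ defined by
\[\exists y,z\,\bigl(R(x,y,z)\wedge y(u)=n\bigr)\qquad\text{and}\qquad\exists y,z\,\bigl(R(x,y,z)\wedge y(u)\neq n\bigr)\]
are disjoint. Let $C$ separate them. Let $\Phi(x)(u)$ be the least $n$ with $C(x,u,n)$, and 0 if there is none. If $y$ has type 0, omit $u$.
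\end{proof}

\section{Functionals of type 3}\label{sec.three}

\subsection{Countably based functionals}
The following notion is due to Wainer and was studied by Hartley \cite{Har}. We state it for total functionals of type 3.

\begin{definition}
A \emph{base} for $\Phi$ is a set $\mathcal B$ of pairs $(\phi,n)$, where $\phi$ maps a countable subset of $\N^\N$ to $\N$, such that $\Phi(F)=n$ if and only if $F$ extends $\phi$ for some $(\phi,n)\in\mathcal B$. We say that $\Phi$ is \emph{countably based} if it has a base. A base is $\Sigma^1_1$ if the set of reals coding its members is $\Sigma^1_1$.
\end{definition}

\begin{theorem}\label{thm.base}
For a total functional $\Phi$ of type $3$, the following are equivalent.
\begin{itemize}
\item[i)] $\Phi$ is computable in $\E$.
\item[ii)] $\Phi$ has a $\Sigma^1_1$ base.
\item[iii)] The graph of $\Phi$ is $\Sigma^1_1$. That is, $\Phi(F)=n\Leftrightarrow\exists g\in\N^\N\,\theta(F,g,n)$, where $\theta$ is obtained from a total Kleene computable predicate by number quantifiers.
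\end{itemize}
\end{theorem}

\begin{proof}
Let $\Phi(F)=\{e\}(\E,F)$. The trees of these computations are countable. Let $(\phi,n)\in\mathcal B$ if there is a locally correct computation tree for $e$ with value $n$, not necessarily well-founded, in which all calls to $F$ are answered by $\phi$. This set is $\Sigma^1_1$. If $F$ extends $\phi$, then such a tree is the true one, by induction on the true computation. So $\mathcal B$ is a base, and i) implies ii).

Given ii), let $g$ code a pair $(\phi,n)$ and a witness to its membership in the base, and let $\theta$ check this and that $F$ extends $\phi$. This gives iii). Finally, iii) implies i) by Corollary \ref{cor.unique}.
\end{proof}

This strengthens \cite[Theorem 5.1]{N}, since the members of a base need not fit together as the runs of one procedure. The restriction to $\Sigma^1_1$ matters: $\ci$ is given by a $\Pi^1_1$ set of calculations and computes the Suslin functional \cite{N}.
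\smallskip

There is also a version with no definability assumption. A total functional is hyper-sequential in the sense of \cite{N} if it is evaluated by a deterministic procedure that makes a well-ordered sequence of queries to $F$ and stops at a countable stage. Normann \cite[Section 4.2]{N} proves the next statement from the continuum hypothesis, and leaves open what holds without it. The argument of \cite{BI,Tar}, continued transfinitely, proves it outright.

\begin{theorem}
Every total countably based functional $\Phi$ of type $3$ is hyper-sequential.
\end{theorem}

\begin{proof}
Well-order a base for $\Phi$, and fix an enumeration of the domain of each member. At each stage, consider the members that are compatible with the answers received so far. If they all have the same value, stop with that value. Otherwise take the first pair of them with different values, and query all points in their domains.

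Let $F$ extend $\phi$, where $(\phi,n)$ is in the base. This member is compatible with the answers at every stage, so the procedure can only stop with the value $n=\Phi(F)$. At a stage where it does not stop, one of the chosen members $(\phi',n')$ has $n'\neq n$. No total functional extends both $\phi$ and $\phi'$, so they disagree at some point. This point has not been queried before, since both are compatible with the answers. Thus every stage queries a new point in the countable domain of $\phi$, and the procedure stops at a countable stage.
\end{proof}

\subsection{Realisers for the Heine--Borel theorem}
Let $\Ca$ be Cantor space. A map $G:\Ca\to\N$ attaches to each $f$ the neighbourhood determined by the first $G(f)$ values of $f$. A \emph{strong realiser} $\Theta$ maps each $G$ to a finite sequence from $\Ca$ whose neighbourhoods cover $\Ca$. In computations, $\Theta$ is applied by S8 to total maps on $\Ca$, and its output is read as a coded element of $\N^\N$.

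No strong realiser is computable in $\E$ \cite[Theorem 3.7]{NS2}. By Corollary \ref{cor.unique}, no criterion that can be verified in $\E$ singles out one finite subcovering for each $G$, whatever witnesses it may use. Together with the Suslin functional, every strong realiser computes $\ci$, by one and the same algorithm \cite[Section 6.2]{N}. With $\E$ in place of the Suslin functional, nothing new can be computed in this way.

\begin{theorem}\label{thm.theta}
Let $\Phi$ be a total functional of type $3$. If there is an index $e$ such that $\Phi(F)=\{e\}(\Theta,\E,F)$ for all $F$ and all strong realisers $\Theta$, then $\Phi$ is computable in $\E$.
\end{theorem}

\begin{proof}
A \emph{certificate} for $(\phi,n)$ consists of a countable set $P\subseteq\Ca$ and a locally correct computation tree for $e$ with value $n$, not necessarily well-founded, with the following properties. Calls to $F$ are answered by $\phi$. A call to $\Theta$ has children only for the points of $P$, and so determines a map $G_0:P\to\N$. It is answered by a finite sequence from $P$, depending only on $G_0$, whose $G_0$-neighbourhoods cover $\Ca$. The set of pairs with a certificate is $\Sigma^1_1$. By Theorem \ref{thm.base}, it suffices to show that it is a base for $\Phi$. Fix a strong realiser $\Theta$.

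Given $F$, choose a countable $P$ with the following closure property. For the terminating calls to $\Theta$ with function parameters in $P$, the set $P$ contains all points in the outputs, and a point of difference for any two different arguments. Pruning the computation of $\{e\}(\Theta,\E,F)$ to $P$ gives a certificate for $(\phi,\Phi(F))$, where $\phi$ is a restriction of $F$.

Conversely, let $(\phi,n)$ have a certificate and let $F$ extend $\phi$. Let $\Theta'(G)$ be the answer in the certificate if the restriction of $G$ to $P$ occurs there as some $G_0$, and let $\Theta'(G)=\Theta(G)$ otherwise. Then $\Theta'$ is a strong realiser. By induction on computations relative to $\Theta'$, every node of the certificate whose computation terminates carries the true value. This applies to the root, so $n=\Phi(F)$.
\end{proof}

\section{Relativisations}\label{sec.rel}
All our proofs relativise to a function $f\in\N^\N$, on replacing $\A$ by $L_{\omega_1^f}[f]$. They do not relativise to arbitrary oracles of higher type. The projections of predicates computable in the Suslin functional include all $\Sigma^1_2$ sets of integers, and those of predicates computable in ${}^3E$ include all $\Sigma^2_1$ sets. So Theorem \ref{thm.main} fails for these two oracles, by the results quoted in the introduction. Both functionals may of course occur as values of the variables $\vec x$. What the theorem needs is disjointness for \emph{all} values of $\vec x$.
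\smallskip

Similarly, uniqueness on a restricted class of inputs is not enough in Corollary \ref{cor.unique}. If $F$ is the characteristic function of $\{y\}$, then $y$ is the only solution of $F(y)>0$. If $y$ is not hyperarithmetical, a computation from $F$ and $\E$ meets only hyperarithmetical functions and cannot find $y$. This is the functional $\Omega_1$ of \cite{NS3}.
\smallskip

Finally, $\E$ cannot be dropped, even for complementary sets. The proof uses the method of Grilliot \cite{Gri}.

\begin{theorem}
There is a set $Q$ of functionals of type $2$ that is not Kleene computable, although both $Q$ and its complement are projections of total Kleene computable predicates.
\end{theorem}

\begin{proof}
Let $T$ be an infinite recursive binary tree with no recursive branch. Let $s_0,s_1,\ldots$ list the minimal binary sequences outside $T$, recursively and without repetition. Put $c_n=s_n0^\omega$ and $Q=\{F:\forall n\ F(c_n)>n\}$. The complement of $Q$ has the required form.

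Given $F$, $y\in\Ca$ and $j_0\in\N$, let $y_j$ consist of the first $j$ values of $y$, followed by zeros. Call $j$ \emph{good} if $F(y_j)\neq F(y)$ and $F(c_n)>n$ for all $n\le j$. Let $z(i)=y(i)$ if all $j$ with $j_0\le j\le i+1$ are good, and let $z(i)=0$ otherwise. Consider the total computable predicate ``$j_0$ is good and $F(z)=F(y)$''.

Suppose that $j_0$ is good. If $j+1$ is the first number above $j_0$ that is not good, then $z=y_j$, so $F(z)\neq F(y)$. If there is no such number, then $z=y$. So the predicate says that all $j\ge j_0$ are good, and this implies $F\in Q$. Conversely, let $F\in Q$ and let $y$ be a branch of $T$. Then $y_j=c_{m(j)}$ with $m(j)\to\infty$, so all large $j$ are good. Hence $Q$ has the required form.

For $N\le\omega$, let $F_N(f)=n+1$ if $\min\{f,1\}$ extends $s_n$ for some $n<N$, and let $F_N(f)=0$ otherwise. Then $F_N\in Q$ exactly when $N=\omega$. By the recursion theorem, computations from $F_\omega$ and integers can be simulated by a partial recursive function that evaluates $F_\omega(f)$ by searching for $n$. By induction on computations, each such $f$ is recursive and the search succeeds. So each call to $F_\omega$ is settled by finitely many values of its argument. A second induction now shows that if $\{d\}(F_\omega,\vec a)=b$, then for all large $N$, $\{d\}(F_N,\vec a)$ is $b$ or undefined. Therefore no total algorithm decides $Q$.
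\end{proof}

\section{Summary and open problems}\label{sec.sum}
We have shown that, for total functionals and relative to $\E$, explicit computability and implicit definability by witnesses coincide at every finite type. A problem whose solutions can be verified in $\E$, and which has a solution for every input, can therefore be hard only if some input has more than one solution. The realisers of the Heine--Borel theorem are of this kind. The functional $\ci$ is hard for the other possible reason: its value is unique, but verifying it involves well-foundedness.

\begin{problem}
Does Theorem \ref{thm.theta} hold for functionals $\Phi$ of all finite types?
\end{problem}

With arguments of type 3, a certificate would have to account for uncountably many calls to $\Theta$, so the proof above does not apply.

\begin{problem}
Is there a total functional that computes $\E$, is not computable in $\E$ and any real, and can replace $\E$ in Theorem \ref{thm.main}?
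\end{problem}

\begin{problem}
Let $k\ge2$. If a permutation of the objects of type $k$ is computable in $\E$, is its inverse computable in $\E$?
\end{problem}

For $k=1$ the answer is positive, by Corollary \ref{cor.unique}. For $k\ge2$ the corollary does not apply directly, because equality at type $k$ is not computable in $\E$.

\begin{thebibliography}{99}

\bibitem{Bar} J. Barwise, \emph{Admissible Sets and Structures}, Springer, 1975.

\bibitem{BI} M. Blum and R. Impagliazzo, \emph{Generic oracles and oracle classes}, Proc. 28th IEEE Symposium on Foundations of Computer Science (1987), 118--126.

\bibitem{Fef} S. Feferman, \emph{Recursion in total functionals of finite type}, Compositio Math. 35 (1977), 3--22.

\bibitem{Fri} H. Friedman, \emph{Equality between functionals}, Logic Colloquium, Lecture Notes in Math. 453, Springer, 1975, 22--37.

\bibitem{GKT} R. O. Gandy, G. Kreisel and W. W. Tait, \emph{Set existence}, Bull. Acad. Polon. Sci. 8 (1960), 577--582.

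\bibitem{Gri} T. J. Grilliot, \emph{On effectively discontinuous type-2 objects}, J. Symbolic Logic 36 (1971), 245--248.

\bibitem{Har} J. P. Hartley, \emph{The countably based functionals}, J. Symbolic Logic 48 (1983), 458--474.

\bibitem{Hin} P. G. Hinman, \emph{Recursion-Theoretic Hierarchies}, Springer, 1978.

\bibitem{Kl55} S. C. Kleene, \emph{Hierarchies of number-theoretic predicates}, Bull. Amer. Math. Soc. 61 (1955), 193--213.

\bibitem{Kl59} S. C. Kleene, \emph{Recursive functionals and quantifiers of finite types I}, Trans. Amer. Math. Soc. 91 (1959), 1--52.

\bibitem{LN} J. Longley and D. Normann, \emph{Higher-Order Computability}, Springer, 2015.

\bibitem{Lou} A. Louveau, \emph{A separation theorem for $\Sigma^1_1$ sets}, Trans. Amer. Math. Soc. 260 (1980), 363--378.

\bibitem{Mos} Y. N. Moschovakis, \emph{Hyperanalytic predicates}, Trans. Amer. Math. Soc. 129 (1967), 249--282.

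\bibitem{N} D. Normann, \emph{Computability and non-monotone induction}, arXiv:2006.03389 (2020).

\bibitem{NS1} D. Normann and S. Sanders, \emph{On the mathematical and foundational significance of the uncountable}, J. Math. Log. 19 (2019); arXiv:1711.08939.

\bibitem{NS2} D. Normann and S. Sanders, \emph{Computability theory, nonstandard analysis, and their connections}, J. Symbolic Logic 84 (2019); arXiv:1702.06556.

\bibitem{NS3} D. Normann and S. Sanders, \emph{On the computational properties of basic mathematical notions}, arXiv:2203.05250 (2022).

\bibitem{Sacks} G. E. Sacks, \emph{Higher Recursion Theory}, Springer, 1990.

\bibitem{SW} H. Schwichtenberg and S. S. Wainer, \emph{Infinite terms and recursion in higher types}, Proof Theory Symposion, Lecture Notes in Math. 500, Springer, 1975, 341--364.

\bibitem{Tait} W. W. Tait, \emph{Infinitely long terms of transfinite type}, Formal Systems and Recursive Functions, North-Holland, 1965, 176--185.

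\bibitem{Tar} G. Tardos, \emph{Query complexity, or why is it difficult to separate $NP^A\cap coNP^A$ from $P^A$ by random oracles $A$?}, Combinatorica 9 (1989), 385--392.

\end{thebibliography}

\end{document}
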